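# A short proof of Stein's isomorphism theorem for reduced $E$-Fountain semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stein proved that, under an order hypothesis, a reduced $E$-Fountain semigroup $S$ satisfies the generalized right ample identity if and only if a natural map is an isomorphism from $\Bbbk S$ onto a contracted category algebra. We give a short, self-contained proof. In a suitable basis $\{[a]\}$ of $\Bbbk S$, the mixed products $b[a]$ can be computed without any ample hypothesis. The ample identity then says exactly that $b[a^+]=0$ implies $b[a]=0$, and a single use of this implication gives the whole multiplication table.

## 1. The theorem

Let $\Bbbk$ be a commutative ring with $1\ne0$. Let $S$ be a semigroup and $E\subseteq S$ a set of idempotents, ordered by $e\le f\iff ef=fe=e$. Then $S$ is *reduced $E$-Fountain* if $ef=e\iff fe=e$ for all $e,f\in E$, and every $a\in S$ has a least right identity $a^*$ and a least left identity $a^+$ in $E$. In this case $e^*=e^+=e$ for $e\in E$. Also, since $a^*$ is a right identity of $ba$,

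$$(ba)^*\le a^*. \tag{1}$$

The *generalized right ample identity* is

$$\big(b(a(ba)^*)^+\big)^*=(a(ba)^*)^+\qquad(a,b\in S). \tag{GRA}$$

The graph $\mathcal C(S)$ has object set $E$, an arrow $C(a):a^*\to a^+$ for each $a\in S$, and a zero arrow for each ordered pair of objects. Zero arrows are absorbing, and other consecutive arrows compose by the rule

$$C(b)C(a)=\begin{cases}C(ba)&\text{if } b^*=a^+,\ (ba)^*=a^*,\ (ba)^+=b^+,\\ 0&\text{otherwise.}\end{cases} \tag{2}$$

Let $\Bbbk_0\mathcal C(S)$ be the free $\Bbbk$-module on the symbols $C(a)$, with the bilinear product (2). Directly from (2), the arrows $C(e)$ are identities. So $\mathcal C(S)$ is a category as soon as this product is associative. When $\mathcal C(S)$ is a category, $\Bbbk_0\mathcal C(S)$ is its contracted algebra.

Write $c\trianglelefteq_l a$ if $c\in aE$. A partial order is *principally finite* if each element has only finitely many elements below it.

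**Theorem** (Stein [9, Theorem 3.12]). *Let $S$ be a reduced $E$-Fountain semigroup in which $\trianglelefteq_l$ is contained in a principally finite partial order. Then (GRA) holds if and only if $\mathcal C(S)$ is a category and the linear map*

$$\varphi:\Bbbk S\to\Bbbk_0\mathcal C(S),\qquad \varphi(a)=\sum_{c\in aE}C(c),$$

*is an isomorphism of $\Bbbk$-algebras.*

## 2. Earlier work and what is new

The theorem extends results of Solomon on semilattices [5], Steinberg on inverse semigroups and on semigroups with central idempotents [10, 12], Guo and Guo on strict right ample semigroups [1], and Margolis and Steinberg on the Catalan monoid [4]. It also extends Stein's results under the congruence condition [6, 7].

The only proof I know in full generality is that of [9]. After reformulating (GRA), it establishes:

1. a lemma that $b^*=a^+$ and $(ba)^*=a^*$ imply $(ba)^+=b^+$;
2. associativity of (2), by examining when each bracketing is nonzero;
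3. multiplicativity of $\varphi$, by showing that each term of $\varphi(ba)$ factors uniquely into terms of $\varphi(b)$ and $\varphi(a)$, and that no other terms arise;
4. the converse, by tracing a term through that double sum.

Bijectivity is quoted from [7]. The factorization argument in item 3 is also the method of [7] and [11, §4.1].

**What is new here is the proof.** It has no counterpart of the arguments in items 2 and 3. Items 1 and 4 each become one line, using associativity of $\Bbbk S$. The ample hypothesis is applied once.

Three elementary ingredients are shared with [7, 9] and are proved again below: triangularity of $\varphi$, the equality $c=ac^*$ for $c\in aE$, and the rewriting of (GRA) as an implication. The view of $\varphi$ as a change of basis comes from Solomon and Steinberg. The action in formula (4) below is the known Schützenberger-type action on generalized Green's classes [2, 3, 8]. For inverse semigroups, Schützenberger representations are used in [10], and the dual of (4) is deduced from the multiplication table in [11, §4.1]. Our observation is that (4) needs no ample hypothesis and can be proved first, after which the table follows at once.

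## 3. The proof

### Step 0. A second basis

The set $aE$ contains $a=aa^*$, and its other elements lie strictly below $a$ in the given order. So $\varphi$ has a unitriangular matrix on the span of any finite down-set. Every finite subset of $S$ lies in such a down-set, so $\varphi$ is bijective.

The elements $[a]=\varphi^{-1}(C(a))$ therefore form a basis of $\Bbbk S$, and $a=\sum_{c\in aE}[c]$. If $c=af$ with $f\in E$, then $c^*\le f$, so $c=afc^*=ac^*$. We may thus index the sum by $e=c^*$:

$$a=\sum_{e\in E:\ (ae)^*=e}[ae]. \tag{3}$$

The second condition of the theorem is equivalent to the statement

$$\text{the elements }[a]\text{ multiply in }\Bbbk S\text{ by rule (2).} \tag{T}$$

Indeed, (T) says that $\varphi^{-1}$ is multiplicative, and then (2) inherits associativity from $\Bbbk S$.

### Step 1. Left multiplication

*For all $a,b\in S$,*

$$b[a]=\begin{cases}[ba]&\text{if }(ba)^*=a^*,\\0&\text{otherwise.}\end{cases} \tag{4}$$

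Fix $b$, and let $\lambda:\Bbbk S\to\Bbbk S$ be the linear map sending each $[a]$ to the right side of (4). By (1) we have $(bae)^*\le(ae)^*\le e$ for $e\in E$. Hence (3) gives

$$\lambda(a)=\sum_{e:\ (bae)^*=(ae)^*=e}[bae]=\sum_{e:\ (bae)^*=e}[bae]=ba$$

for every $a\in S$. So $\lambda$ is left multiplication by $b$, which proves (4).

### Step 2. The meaning of the ample identity

*(GRA) is equivalent to*

$$b[a^+]=0\ \Longrightarrow\ b[a]=0\qquad(a,b\in S). \tag{A}$$

Fix $b$. By (4), the identity says that $b[x^+]\neq0$ for every $x$ of the form $a(ba)^*$. These $x$ are exactly the elements with $(bx)^*=x^*$, that is, with $b[x]\ne0$. Indeed, if $(bx)^*=x^*$, then $x=x(bx)^*$. Conversely, if $x=a(ba)^*$, then $bx=ba$, and (1) gives $(bx)^*\le x^*\le(ba)^*=(bx)^*$.

### Step 3. Conditions (T) and (A) are equivalent

If (T) holds, then $[a]=[a^+][a]$, which gives (A).

Now assume (A). Fix $a$, and let $\rho:\Bbbk S\to\Bbbk S$ be the linear map with

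$$\rho([b])=\begin{cases}b[a]&\text{if }b^*=a^+,\\0&\text{otherwise.}\end{cases}$$

In the expansion (3) of an element $b\in S$, only the term with $e=a^+$ can survive $\rho$.

- If that term is present, then $\rho(b)=ba^+[a]=b[a]$, since $a^+[a]=[a]$ by (4).
- If it is absent, then $b[a^+]=0$ by (4), so $\rho(b)=0=b[a]$ by (A).

So $\rho$ is right multiplication by $[a]$. By (4), this means that

$$[b][a]=\begin{cases}[ba]&\text{if }b^*=a^+,\ (ba)^*=a^*,\\0&\text{otherwise.}\end{cases} \tag{5}$$

The one remaining condition in (2) is automatic. In the first case of (5) we have

$$[b^+][ba]=[b^+][b][a]=[b][a]\neq0,$$

so $b^+=(ba)^+$ by (5). Thus (T) holds, and the theorem is proved. $\blacksquare$

## 4. Two complements

Neither is needed for the theorem.

### Without the ample identity

**Corollary.** *Under the order hypothesis alone, the elements $[e]$, $e\in E$, are orthogonal idempotents and $\Bbbk S=\bigoplus_{e\in E}(\Bbbk S)[e]$. The left ideal $(\Bbbk S)[e]$ has basis $\{[b]:b^*=e\}$, on which $S$ acts by (4).*

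*Proof.* The proof of (5) for a given $a$ uses (A) only for that $a$. For $a=e\in E$, condition (A) is a tautology. So $[b][e]$ equals $[b]$ if $b^*=e$, and $0$ otherwise. The assertions follow. $\square$

In [8], these modules are shown to be projective for finite $S$ under the additional congruence and ample conditions. See [3] for related results on Fountain monoids.

### Without the order hypothesis

Two intermediate results of [9], Lemma 3.8 and Theorem 3.10, have weaker hypotheses than the main theorem. They can be recovered by taking (4) as a definition.

**Proposition** (Stein). *Let $S$ be any reduced $E$-Fountain semigroup. If (GRA) holds, then $\mathcal C(S)$ is a category. If all sets $aE$ are finite, then (GRA) holds if and only if $\mathcal C(S)$ is a category and $\varphi$ is multiplicative.*

*Proof.* Now write $[a]$ for $C(a)$, and define $b\cdot[a]$ by the right side of (4). This gives a linear action of $S$, since $(cba)^*\le(ba)^*\le a^*$. Step 2 is unchanged. When $\varphi$ is defined, the reindexing in (3) gives $\varphi(a)=\sum_e a\cdot[e]$, so $\varphi(ba)=b\cdot\varphi(a)$.

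Assume (A), and let $\circ$ be the bilinear product given by (5). The two cases in Step 3 show that

$$(b\cdot[a^+])\circ[a]=b\cdot[a]. \tag{6}$$

Consequently

$$(c\cdot[b])\circ[a]=c\cdot([b]\circ[a]). \tag{7}$$

Indeed, both sides vanish if $b^*\ne a^+$. Otherwise $[b]=b\cdot[a^+]$, and both equal $cb\cdot[a]$. (Compare [9, Proposition 3.3].)

Suppose $[b]\circ[a]=[ba]$, and put $f=(ba)^+\le b^+$. Then $f\cdot[b]\neq0$ by (7), so $f\cdot[b^+]\ne0$ by (A). Hence $b^+=(fb^+)^*=f$, and $\circ$ is the product (2). It is associative: the two bracketings of $[c][b][a]$ vanish if $c^*\neq b^+$, and otherwise they are the two sides of (7). When $\varphi$ is defined, (6) says that $\varphi(b)[a]=b\cdot[a]$, so $\varphi(b)\varphi(a)=b\cdot\varphi(a)=\varphi(ba)$.

Conversely, suppose $\mathcal C(S)$ is a category and $\varphi$ is multiplicative. Rule (2) gives $\varphi(b)[e]=b\cdot[e]$ for $e\in E$, and in particular $\varphi(a)[a^*]=[a]$. Therefore

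$$b\cdot[a]=\varphi(ba)[a^*]=\varphi(b)[a]=\varphi(b)[a^+][a]=(b\cdot[a^+])[a],$$

which gives (A). $\square$
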